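\documentclass[11pt]{amsart}

\usepackage[text={428pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cl}{\mathcal{C}_\lambda}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Convergence of the surface tension of the $\nabla\phi$ model]{A short proof of the quantitative convergence of the surface tension of the $\nabla\phi$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
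We give a short proof of Dario's theorem that the Dirichlet and free surface tensions of the uniformly convex $\nabla\phi$ model converge at an algebraic rate to a pair of convex dual functions. In a cube of side $L$ we obtain the optimal rate $L^{-1}$, and we also recover his $L^2$ estimate for the fields. The argument is a direct comparison with the periodic model, based on Pr\'ekopa's theorem and one integration by parts.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The macroscopic shape of an interface between two phases is governed by its surface tension, the free energy per unit area of a flat piece of interface with a given slope. In the $\nabla\phi$ model, the interface is the graph of a function $\phi:\Z^d\to\R$, $d\geq2$, with energy $\sum_e V(\nabla\phi(e))$ for a uniformly convex potential $V$. Let $\nu(Q_L,p)$ be the free energy per site in a cube of side $L$ with affine boundary values of slope $p$. Funaki and Spohn~\cite{FS} showed by subadditivity that it has a limit $\bar\nu(p)$, and Deuschel, Giacomin and Ioffe~\cite{DGI} showed that this limit is uniformly convex. Dario~\cite{D} then proved that
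\begin{equation}\label{e.intro}
|\nu(Q_L,p)-\bar\nu(p)|\leq CL^{-\alpha}(1+|p|^2)
\end{equation}
for a small exponent $\alpha>0$. He obtained the same estimate for a dual quantity $\nu^*$ with free boundary conditions, identified its limit as the Legendre transform of $\bar\nu$, and deduced that the fields are close to affine functions in $L^2$. He conjectured that~\eqref{e.intro} holds with $\alpha=1$. In this article we prove all of these statements, with $\alpha=1$.

The proof in~\cite{D} follows the multiscale method of stochastic homogenization. It uses optimal transport couplings, a multiscale Poincar\'e inequality, a Meyers estimate, a patching construction and an iteration over scales. Later rates also come from homogenization. Armstrong and Wu~\cite{AW} obtained an algebraic rate for the Hessian of the surface tension from the Helffer--Sj\"ostrand equation, when $V''$ is H\"older continuous. Armstrong and Dario~\cite{AD} obtained a sharp rate for the gradient of the periodic surface tension from the Langevin dynamics and parabolic regularity. None of these tools is needed below.

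The closest precedent for our method concerns another model. In his work on random discrete concave functions, Narayanan~\cite[Section 3.1]{N} uses that the periodic field is centered and log-concave to bound the cost of setting it to zero on a set of vertices. He obtains the rate $L^{-1}\log L$ for the corresponding periodic surface tension. We use the same principle, in the form of an inequality of Fradelizi~\cite{F}. The main addition is Lemma~\ref{l.key}, a version of this inequality for one term of a sum of two convex functions, which treats the free and Dirichlet boundary conditions at once.

\subsection{Notations and assumptions}

\subsubsection{Notations for the lattice and functions}
We work in $\Z^d$ or in the torus $\T_N:=(\Z/N\Z)^d$, with $d\geq2$ and $N\geq3$. An edge of direction $i$ is a pair $e=(x,x+\mathfrak e_i)$, where $\mathfrak e_1,\dots,\mathfrak e_d$ is the canonical basis. For such an edge we set $\nabla\phi(e):=\phi(x+\mathfrak e_i)-\phi(x)$ and, for $p\in\R^d$, $p_e:=p_i$. Gradients in continuous variables are denoted by $D$.

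Given a finite set of vertices $U$, we write $e\subseteq U$ when both endpoints of $e$ are in $U$. For functions on these edges, $\langle f,g\rangle:=\sum_{e\subseteq U}f(e)g(e)$ and $\|g\|^2:=\langle g,g\rangle$. The boundary $\partial U$ is the set of vertices of $U$ with a neighbor outside $U$. For $S\subseteq U$, we let $\Omega(U,S)$ be the space of real functions on $U$ which vanish on $S$, and we abbreviate the set $\{0\}$ by $0$.

Let $Q_L:=\{0,\dots,L-1\}^d$ and $h^1_0(Q_L):=\Omega(Q_L,\partial Q_L)$. Let $\mathring h^1(Q_L)$ be the space of functions on $Q_L$ with zero sum, and let $l_p\in\mathring h^1(Q_L)$ be the affine function of slope $p$ which vanishes at the center of the cube. Each of these spaces carries the Lebesgue measure associated with the scalar product $\sum_x\phi(x)\psi(x)$. On a space of dimension zero this is the unit mass.

\subsubsection{Notations for the $\nabla\phi$ model}
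Fix $\lambda\in(0,1]$. Let $\Cl(\R^k)$ be the set of continuous functions $f:\R^k\to\R$ such that
\begin{equation}\label{e.class}
\lambda|h|^2\leq f(x+h)+f(x-h)-2f(x)\leq\lambda^{-1}|h|^2\qquad\text{for all }x,h\in\R^k.
\end{equation}
Equivalently, $f-\frac\lambda2|\cdot|^2$ and $\frac1{2\lambda}|\cdot|^2-f$ are convex. Such a function is $C^1$ with a Lipschitz gradient.

We are given even potentials $V_1,\dots,V_d\in\Cl(\R)$ with $V_i(0)=0$. This covers the assumptions of~\cite{D}. We write $V_e:=V_i$ for an edge of direction $i$, and $v(p):=\sum_iV_i(p_i)$, so that
\begin{equation}\label{e.v}
\tfrac\lambda2|p|^2\leq v(p)\leq\tfrac1{2\lambda}|p|^2.
\end{equation}
The two finite-volume surface tensions of~\cite{D} are
\begin{align*}
\nu(Q_L,p)&:=-\frac1{L^d}\log\int_{h^1_0(Q_L)}\exp\Big(-\sum_{e\subseteq Q_L}V_e(p_e+\nabla\phi(e))\Big)\,d\phi,\\
\nu^*(Q_L,q)&:=\frac1{L^d}\log\int_{\mathring h^1(Q_L)}\exp\Big(-\sum_{e\subseteq Q_L}\big(V_e(\nabla\psi(e))-q_e\nabla\psi(e)\big)\Big)\,d\psi.
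\end{align*}
We denote by $\phi_{L,p}$ and $\psi_{L,q}$ random fields with densities proportional to these two integrands. The letter $C$ denotes finite constants which depend only on $d$ and $\lambda$.

\subsection{Main result}

\begin{theorem}[Quantitative convergence of the surface tensions]\label{t.main}
There exist functions $\bar\nu,\bar\nu^*\in\Cl(\R^d)$ such that, for all $L\geq1$ and $p,q\in\R^d$,
\begin{equation}\label{e.main}
|\nu(Q_L,p)-\bar\nu(p)|\leq\frac{C(1+|p|^2)}L,\qquad
|\nu^*(Q_L,q)-\bar\nu^*(q)|\leq\frac{C(1+|q|^2)}L,
\end{equation}
and
\begin{equation}\label{e.dual}
\bar\nu^*(q)=\sup_{p\in\R^d}\big(p\cdot q-\bar\nu(p)\big).
\end{equation}
\end{theorem}

\begin{theorem}[$L^2$ contraction of the Gibbs measures]\label{t.L2}
For all $L\geq1$ and $p,q\in\R^d$,
\begin{equation*}
\frac1{L^2}\,\E\Big[\frac1{L^d}\sum_{x\in Q_L}\Big(|\phi_{L,p}(x)|^2+\big|\psi_{L,q}(x)-l_{D\bar\nu^*(q)}(x)\big|^2\Big)\Big]\leq\frac CL.
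\end{equation*}
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of~\cite{D}. The triadic cubes used there are translates of $Q_{3^n}$, and the two-sided convexity bounds stated there for $\bar\nu$ and $\bar\nu^*$ are given by~\eqref{e.class}.

\begin{remark}
The proof gives the more precise estimate
\begin{equation}\label{e.sharp}
\Big|\nu(Q_L,p)-\bar\nu(p)+\frac{v(p)}L\Big|\leq\frac CL.
\end{equation}
By~\eqref{e.v}, the first bound in~\eqref{e.main} is therefore of the right order for every potential once $|p|$ is large. We do not claim that the rate in Theorem~\ref{t.L2} is optimal.
\end{remark}

\subsection{Strategy of the proof}
On a large torus with tilt $p$, translation invariance shows that the field has mean zero and that the flux $V_e'$ has a constant mean $q$. From these two facts we deduce that pinning the field to zero on a connected set $S$ changes the logarithm of the partition function by at most $C|S|$. We use this estimate twice. Pinning the torus on a grid cuts it into independent Dirichlet cubes, which compares the periodic surface tension with $\nu(Q_L,p)$. Pinning a free cube on its boundary compares $\nu^*(Q_L,q)$ with $\nu(Q_L,p)$. In both cases a fraction of order $L^{-1}$ of the vertices is pinned, and this is the rate.

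\subsection{Outline of the paper}
Section~\ref{s.prelim} contains three facts about convex functions. The pinning estimate is proved in Section~\ref{s.pin}, and the two theorems are deduced from it in Section~\ref{s.conv}.

\section{Preliminaries}\label{s.prelim}

\subsection{Log-concave densities}
Besides textbook facts, the only result which we quote is the following.

\begin{proposition}[Pr\'ekopa, Theorem 6 of~\cite{P}]\label{p.prekopa}
Let $H:\R^n\times\R^m\to\R$ be convex, with $\int\ee^{-H(x,y)}\,dy<\infty$ for every $x$. Then $x\mapsto-\log\int\ee^{-H(x,y)}\,dy$ is convex.
\end{proposition}

When $G=0$, the next lemma is Fradelizi's inequality~\cite{F}: a log-concave density on $\R^n$ is at most $\ee^n$ times its value at the barycenter. We adapt the usual proof of that case.

\begin{lemma}\label{l.key}
Let $F,G\in C^1(\R^n)$ be convex, and let $X$ be a random vector with density proportional to $\ee^{-F-G}$. Assume that $X$, $DF(X)$ and $DG(X)$ are square integrable, and that
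\[
\E[X]=0\qquad\text{and}\qquad\E[DF(X)]=0.
\]
Then $F(\xi)\geq F(0)-n$ for every $\xi\in\R^n$.
\end{lemma}

\begin{proof}
The vector field $\xi\,\ee^{-F(\xi)-G(\xi)}$ and its divergence are integrable, so the divergence has integral zero. This reads
\[
\E[X\cdot DF(X)]+\E[X\cdot DG(X)]=n.
\]
Since $G$ is convex, $\E[X\cdot DG(X)]\geq\E[X\cdot DG(0)]=0$. Hence $\E[X\cdot DF(X)]\leq n$. Since $F$ is convex,
\[
F(\xi)\geq F(X)+DF(X)\cdot(\xi-X)\geq F(0)+DF(0)\cdot X+DF(X)\cdot(\xi-X).
\]
Taking expectations gives the result.
\end{proof}

\subsection{The Legendre transform}
We recall a standard property of $f^*(q):=\sup_p(p\cdot q-f(p))$.

\begin{lemma}\label{l.legendre}
If $f\in\Cl(\R^d)$, then $f^*\in\Cl(\R^d)$. The supremum defining $f^*(q)$ is attained exactly at $p=Df^*(q)$, and this point satisfies $Df(p)=q$.
\end{lemma}

\begin{proof}
By uniform convexity there is a unique maximizer $p$, and $Df(p)=q$. Testing the suprema defining $f^*(q\pm k)$ with $p\pm\lambda k$ gives
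\[
f^*(q+k)+f^*(q-k)\geq2p\cdot q+2\lambda|k|^2-2f(p)-\lambda|k|^2=2f^*(q)+\lambda|k|^2.
\]
Writing the maximizers for $q\pm k$ as $p'\pm h$ gives
\[
f^*(q+k)+f^*(q-k)\leq2p'\cdot q+2h\cdot k-2f(p')-\lambda|h|^2\leq2f^*(q)+\lambda^{-1}|k|^2.
\]
So the finite convex function $f^*$ belongs to $\Cl(\R^d)$. The point $p$ is a subgradient of $f^*$ at $q$, hence equals $Df^*(q)$.
\end{proof}

\section{Pinned partition functions and their basic properties}\label{s.pin}

In every integral of this section, each integrated vertex is joined to a vertex with a prescribed value by a path of edges which appear in the energy. The integrands therefore have Gaussian decay, locally uniformly in the parameters. Since $V_e'$ grows at most linearly, the integrals are $C^1$ functions of the parameters and may be differentiated under the integral sign.

\subsection{The periodic surface tension}
For $N\geq3$, define
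\[
K(p,\phi):=\sum_{e\subseteq\T_N}V_e(p_e+\nabla\phi(e)),\qquad
\sigma_N(p):=-\frac1{N^d}\log\int_{\Omega(\T_N,0)}\ee^{-K(p,\phi)}\,d\phi.
\]
The following facts are well known; see for instance~\cite{FS,DGI}.

\begin{lemma}\label{l.torus}
The function $\sigma_N$ is even and belongs to $\Cl(\R^d)$. If $\phi\in\Omega(\T_N,0)$ has density proportional to $\ee^{-K(p,\cdot)}$ and $q=D\sigma_N(p)$, then for every vertex $x$ and every edge $e$,
\begin{equation}\label{e.means}
\E[\phi(x)]=0\qquad\text{and}\qquad\E[V_e'(p_e+\nabla\phi(e))]=q_e.
\end{equation}
\end{lemma}

\begin{proof}
Evenness follows from the change of variables $\phi\to-\phi$. The sum of $\nabla\phi$ over the edges of a given direction is zero, so $\sum_e(p_e+\nabla\phi(e))^2=N^d|p|^2+\|\nabla\phi\|^2$. Hence $K-\frac\lambda2N^d|p|^2$ is jointly convex in $(p,\phi)$, and $\sigma_N-\frac\lambda2|\cdot|^2$ is convex by Proposition~\ref{p.prekopa}. The upper bound in~\eqref{e.class} follows from the Cauchy--Schwarz inequality and
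\[
K(p+h,\phi)+K(p-h,\phi)\leq2K(p,\phi)+\lambda^{-1}N^d|h|^2.
\]

The linear map $\phi\mapsto\phi(\cdot+y)-\phi(y)$ preserves $K(p,\cdot)$. It has finite order, so it also preserves the Lebesgue measure on $\Omega(\T_N,0)$. Thus the law of $\nabla\phi(e)$ depends only on the direction $i$ of $e$. Averaging over the edges of this direction gives $\E[\nabla\phi(e)]=0$ and $\E[V_e'(p_e+\nabla\phi(e))]=\partial_i\sigma_N(p)$. Since $\phi(0)=0$, this proves~\eqref{e.means}.
\end{proof}

\subsection{Pinned measures}\label{s.pinned}
For the rest of this section, we fix $N\geq3$ and $p\in\R^d$, and we set
\begin{equation}\label{e.W}
q:=D\sigma_N(p),\qquad W_e(t):=V_e(p_e+t)-V_e(p_e)-q_et.
\end{equation}
Then $W_e\in\Cl(\R)$ and $W_e(0)=0$. For a connected set $U\subseteq\T_N$ and a nonempty set $S\subseteq U$, let
\[
H_U(\phi):=\sum_{e\subseteq U}W_e(\nabla\phi(e)),\qquad Z(U,S):=\int_{\Omega(U,S)}\ee^{-H_U(\phi)}\,d\phi.
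\]
Let $\P_{U,S}$ be the corresponding probability measure on $\Omega(U,S)$, and let $m_{U,S}(x):=\E_{U,S}[\phi(x)]$ be its mean. Since $H_{\T_N}=K(p,\cdot)-N^dv(p)$, the identities~\eqref{e.means} become
\begin{equation}\label{e.centered}
m_{\T_N,0}=0\qquad\text{and}\qquad\E_{\T_N,0}[W_e'(\nabla\phi(e))]=0\quad\text{for every edge }e.
\end{equation}

The next lemma is a classical form of the Brascamp--Lieb inequality~\cite{BL,DGI}. It is needed only for Theorem~\ref{t.L2}.

\begin{lemma}\label{l.BL}
For every function $g$ on the edges of $U$,
\[
\log\E_{U,S}\big[\ee^{\langle g,\nabla\phi\rangle}\big]\leq\langle g,\nabla m_{U,S}\rangle+\frac{\|g\|^2}{2\lambda}
\qquad\text{and}\qquad
\var_{U,S}\langle g,\nabla\phi\rangle\leq\frac{\|g\|^2}\lambda.
\]
\end{lemma}

\begin{proof}
The function
\[
H_U(\phi)-t\langle g,\nabla\phi\rangle+\tfrac{t^2}{2\lambda}\|g\|^2
=\big(H_U(\phi)-\tfrac\lambda2\|\nabla\phi\|^2\big)+\tfrac\lambda2\big\|\nabla\phi-\tfrac t\lambda g\big\|^2
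\]
is jointly convex in $(t,\phi)$. By Proposition~\ref{p.prekopa}, the function $t\mapsto\frac{t^2}{2\lambda}\|g\|^2-\log\E_{U,S}[\ee^{t\langle g,\nabla\phi\rangle}]$ is convex. It lies above its tangent at $0$, which at $t=1$ is the first inequality. Its second derivative at $0$ is nonnegative, which is the second.
\end{proof}

\subsection{The cost of pinning}
We now prove the main estimate of the article. Note that it allows $U=\T_N$, in which case $\partial U$ is empty.

\begin{proposition}[Cost of pinning]\label{p.pin}
Let $S\subseteq U$ be two connected subsets of $\T_N$ such that $0\in S$ and $\partial U\subseteq S$, and let $n:=|S|-1$. Then
\begin{equation}\label{e.pin}
\Big(\frac{\pi\lambda}{2d}\Big)^{n/2}\leq\frac{Z(U,0)}{Z(U,S)}\leq\ee^n\Big(\frac{2\pi}\lambda\Big)^{n/2}
\end{equation}
and
\begin{equation}\label{e.pinmean}
\|\nabla m_{U,S}-\nabla m_{U,0}\|^2\leq Cn.
\end{equation}
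\end{proposition}

\begin{proof}
Steps 1 and 2 prove the two sides of~\eqref{e.pin}. Step 3 proves~\eqref{e.pinmean}, which is used only for Theorem~\ref{t.L2}.

\smallskip
\textit{Step 1. The lower bound.} This is the easy direction, and similar bounds underlie the subadditivity in~\cite{FS} and the one-sided duality in~\cite{D}. Write an element of $\Omega(U,0)$ as $\phi+\xi$, where $\phi\in\Omega(U,S)$ and $\xi\in\R^n$ is supported on $S\setminus\{0\}$. Since $\|\nabla\xi\|^2\leq4d|\xi|^2$, the arithmetic-geometric mean inequality and~\eqref{e.class} give
\[
\tfrac12\big(\ee^{-H_U(\phi+\xi)}+\ee^{-H_U(\phi-\xi)}\big)\geq\ee^{-H_U(\phi)}\,\ee^{-2d|\xi|^2/\lambda}.
\]
Integrating over $\phi$ and $\xi$ gives the lower bound.

\smallskip
\textit{Step 2. The upper bound.} For $\phi\in\Omega(\T_N,0)$, denote by $\xi$, $a$ and $b$ its restrictions to $S\setminus\{0\}$, $U\setminus S$ and $\T_N\setminus U$. The energy $H_U$ depends only on $(\xi,a)$. Since $\partial U\subseteq S$, the remaining energy $H_{\T_N}-H_U$ depends only on $(\xi,b)$.

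Choose a spanning tree $\mathcal T$ of $S$ and set $A(\xi):=\frac\lambda2\sum_{e\in\mathcal T}\nabla\xi(e)^2$, where $\xi(0)=0$. Integrating out the leaves one after the other gives $\int\ee^{-A}=(2\pi/\lambda)^{n/2}$. Define
\[
F(\xi):=-A(\xi)-\log\int\ee^{-H_U}\,da,\qquad
G(\xi):=A(\xi)-\log\int\ee^{-(H_{\T_N}-H_U)}\,db.
\]
The functions $H_U-A$ and $H_{\T_N}-H_U+A$ are convex, so $F$ and $G$ are convex by Proposition~\ref{p.prekopa}.

Let $\phi$ have the periodic law $\P_{\T_N,0}$, and let $X$ be its restriction to $S\setminus\{0\}$. The density of $X$ is proportional to $\ee^{-F-G}$. Differentiating under the integral sign gives
\begin{align*}
DF(X)&=\E\big[D_\xi H_U(\phi)\,\big|\,X\big]-DA(X),\\
DG(X)&=\E\big[D_\xi(H_{\T_N}-H_U)(\phi)\,\big|\,X\big]+DA(X).
\end{align*}
As $\phi$ has Gaussian tails, these vectors and $X$ are square integrable. Each coordinate of $D_\xi H_U(\phi)$ is a sum of terms $\pm W_e'(\nabla\phi(e))$, and $DA$ is linear. Hence~\eqref{e.centered} gives $\E[X]=0$ and $\E[DF(X)]=0$. By Lemma~\ref{l.key}, $F\geq F(0)-n$, and therefore
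\[
Z(U,0)=\int\ee^{-F-A}\leq\ee^n\,\ee^{-F(0)}\int\ee^{-A}=\ee^n\,Z(U,S)\Big(\frac{2\pi}\lambda\Big)^{n/2}.
\]

\smallskip
\textit{Step 3. The means.} Step 1 uses only second differences of $H_U$, so it also applies to $H_U(\phi)-\langle g,\nabla\phi\rangle$ for any $g$. Together with Step 2, this gives
\[
\E_{U,S}\big[\ee^{\langle g,\nabla\phi\rangle}\big]
\leq\Big(\frac{2d}{\pi\lambda}\Big)^{n/2}\frac{Z(U,0)}{Z(U,S)}\,\E_{U,0}\big[\ee^{\langle g,\nabla\phi\rangle}\big]
\leq\ee^{Cn}\,\E_{U,0}\big[\ee^{\langle g,\nabla\phi\rangle}\big].
\]
Jensen's inequality on the left and Lemma~\ref{l.BL} on the right yield
\[
\langle g,\nabla m_{U,S}-\nabla m_{U,0}\rangle\leq Cn+\frac{\|g\|^2}{2\lambda}.
\]
The choice $g=\lambda(\nabla m_{U,S}-\nabla m_{U,0})$ proves~\eqref{e.pinmean}.
\end{proof}

\section{Quantitative convergence of the surface tensions}\label{s.conv}

\subsection{Comparison with the periodic model}\label{s.compare}
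Let $L\geq2$, $Q:=Q_L$ and $\ell:=L-1$. We call $N$ \emph{admissible} for $L$ if $N>L$ and $\ell$ divides $N$. In this case we regard $Q$ as a subset of $\T_N$, where it has the same edges and the same boundary as in $\Z^d$. Let $\Gamma\subseteq\T_N$ be the grid of vertices with at least one coordinate divisible by $\ell$. Since $d\geq2$, the sets $\Gamma$ and $\partial Q$ are connected. They contain $0$, and
\begin{equation}\label{e.sizes}
|\Gamma|\leq dN^d/\ell,\qquad|\partial Q|\leq2dL^{d-1}.
\end{equation}
Proposition~\ref{p.pin} thus applies to the two pairs $(\T_N,\Gamma)$ and $(Q,\partial Q)$.

The complement of $\Gamma$ consists of $(N/\ell)^d$ translates of $Q\setminus\partial Q$, no two of which are adjacent. For a field vanishing on $\Gamma$, an edge inside $\Gamma$ has energy $W_e(0)=0$. So $\P_{\T_N,\Gamma}$ is a product of $(N/\ell)^d$ translates of $\P_{Q,\partial Q}$, and
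\begin{equation}\label{e.product}
Z(\T_N,\Gamma)=Z(Q,\partial Q)^{(N/\ell)^d},\qquad
\|\nabla m_{\T_N,\Gamma}\|^2=(N/\ell)^d\,\|\nabla m_{Q,\partial Q}\|^2.
\end{equation}

\begin{proposition}\label{p.compare}
If $L\geq2$ and $N$ is admissible for $L$, then for all $p,q\in\R^d$,
\begin{equation}\label{e.compare}
\Big|\nu(Q_L,p)-\sigma_N(p)+\frac{v(p)}L\Big|\leq\frac CL,\qquad
|\nu^*(Q_L,q)-\sigma_N^*(q)|\leq\frac{C(1+|q|^2)}L.
\end{equation}
\end{proposition}

\begin{proof}
The first estimate involves only $p$, and the second only $q$. The map $D\sigma_N$ is onto by Lemma~\ref{l.legendre}, so we may assume that $q=D\sigma_N(p)$, as in~\eqref{e.W}. Then $\sigma_N^*(q)=p\cdot q-\sigma_N(p)$. Moreover $\lambda|p|\leq|q|$, since $\sigma_N\in\Cl(\R^d)$ and $D\sigma_N(0)=0$.

\smallskip
\textit{Step 1. The three partition functions.} Set $\theta:=\ell/L=1-1/L$, so that $Q$ has $\theta L^d$ edges of each direction. We claim that
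\begin{align}
N^{-d}\log Z(\T_N,0)&=v(p)-\sigma_N(p)=:s,\label{e.id1}\\
L^{-d}\log Z(Q,\partial Q)&=\theta v(p)-\nu(Q,p),\label{e.id2}\\
L^{-d}\log Z(Q,0)&=\nu^*(Q,q)+\theta\big(v(p)-p\cdot q\big)+\tfrac d2L^{-d}\log L.\label{e.id3}
\end{align}
The first two identities hold because $\sum_eq_e\nabla\phi(e)=0$ when $\phi$ is periodic or vanishes on $\partial Q$. For the third, let $\Pi$ be the orthogonal projection onto $\mathring h^1(Q)$, which subtracts the average, and substitute $\psi=l_p+\Pi\phi$ with $\phi\in\Omega(Q,0)$. Then
\begin{equation}\label{e.change}
\sum_{e\subseteq Q}\big(V_e(\nabla\psi(e))-q_e\nabla\psi(e)\big)=H_Q(\phi)+\theta L^d\big(v(p)-p\cdot q\big).
\end{equation}
The Jacobian is the scalar product of the unit normals to the hyperplanes $\Omega(Q,0)$ and $\mathring h^1(Q)$. Thus $d\psi=L^{-d/2}d\phi$, and~\eqref{e.id3} follows.

\smallskip
\textit{Step 2. Pinning the torus on the grid.} By~\eqref{e.pin} for $(\T_N,\Gamma)$, together with~\eqref{e.sizes}, \eqref{e.product} and~\eqref{e.id1},
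\begin{equation}\label{e.grid}
\big|\ell^{-d}\log Z(Q,\partial Q)-s\big|\leq C/\ell.
\end{equation}
The integer $N$ is also admissible for $L=2$, and $Z(Q_2,\partial Q_2)=1$. This case of~\eqref{e.grid} reads
\begin{equation}\label{e.s}
|s|=|v(p)-\sigma_N(p)|\leq C.
\end{equation}
Multiplying~\eqref{e.grid} by $\theta^d$ and using $0\leq1-\theta^d\leq d/L$, we obtain
\begin{equation}\label{e.dir}
\big|L^{-d}\log Z(Q,\partial Q)-s\big|\leq C/L.
\end{equation}
By~\eqref{e.id2}, this is the first estimate in~\eqref{e.compare}.

\smallskip
\textit{Step 3. Pinning the cube on its boundary.} By~\eqref{e.pin} for $(Q,\partial Q)$ and~\eqref{e.sizes}, the bound~\eqref{e.dir} also holds with $Z(Q,0)$ in place of $Z(Q,\partial Q)$. By~\eqref{e.id3} and $d\geq2$, this gives
\[
\Big|\nu^*(Q,q)-\sigma_N^*(q)+\frac{p\cdot q-v(p)}L\Big|\leq\frac CL.
\]
Since $|p\cdot q-v(p)|\leq C|q|^2$, the second estimate follows.
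\end{proof}

\subsection{Convergence and convex duality}

\begin{proof}[Proof of Theorem~\ref{t.main}]
If $j,k>L\geq2$, then $j!$ and $k!$ are both admissible for $L$, so the first estimate in~\eqref{e.compare} gives
\[
\sup_{p\in\R^d}|\sigma_{j!}(p)-\sigma_{k!}(p)|\leq C/L.
\]
Hence $\sigma_{k!}$ converges uniformly on $\R^d$ to a function $\bar\nu$, which belongs to $\Cl(\R^d)$ by Lemma~\ref{l.torus}. Define $\bar\nu^*$ by~\eqref{e.dual}. It belongs to $\Cl(\R^d)$ by Lemma~\ref{l.legendre}, and $\sup|\sigma_{k!}^*-\bar\nu^*|\leq\sup|\sigma_{k!}-\bar\nu|\to0$.

Letting $N=k!\to\infty$ in~\eqref{e.compare} and using~\eqref{e.v}, we obtain~\eqref{e.sharp} and~\eqref{e.main} for $L\geq2$. For $L=1$ we have $\nu=\nu^*=0$, and the estimates follow from~\eqref{e.v} and the bound $|\bar\nu-v|\leq C$ given by~\eqref{e.s}.
\end{proof}

\subsection{Contraction of the fields to affine functions}

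\begin{proof}[Proof of Theorem~\ref{t.L2}]
The case $L=1$ is trivial. Let $L\geq2$, let $N$ be admissible for $L$, and suppose first that $q=D\sigma_N(p)$. The field $\phi_{L,p}$ has law $\P_{Q,\partial Q}$. By~\eqref{e.change}, the field $\psi_{L,q}-l_p$ has the law of $\Pi\phi$ under $\P_{Q,0}$. We estimate the means and the fluctuations separately.

\smallskip
\textit{Step 1. The means.} Since $m_{\T_N,0}=0$, the bound~\eqref{e.pinmean} for $(\T_N,\Gamma)$, together with~\eqref{e.sizes} and~\eqref{e.product}, gives $\|\nabla m_{Q,\partial Q}\|^2\leq CL^{d-1}$. The same bound for $(Q,\partial Q)$ then gives $\|\nabla m_{Q,0}\|^2\leq CL^{d-1}$. The discrete Poincar\'e inequality states that $\sum_{x\in Q}u(x)^2\leq CL^2\|\nabla u\|^2$ for $u$ in $h^1_0(Q)$ or in $\mathring h^1(Q)$. Therefore
\[
\sum_{x\in Q}\big(m_{Q,\partial Q}(x)^2+(\Pi m_{Q,0})(x)^2\big)\leq CL^{d+1}.
\]

\smallskip
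\textit{Step 2. The fluctuations.} Under both $\P_{Q,\partial Q}$ and $\P_{Q,0}$, the value $\phi(x)$ is the sum of $\nabla\phi$ along an increasing path from $0$ to $x$, which has at most $dL$ edges. By Lemma~\ref{l.BL}, $\var\phi(x)\leq dL/\lambda$. Since $\Pi$ is a contraction, we can combine this with Step 1 to get
\begin{equation}\label{e.L2N}
\E\sum_{x\in Q}|\phi_{L,p}(x)|^2\leq CL^{d+1},\qquad
\E\sum_{x\in Q}|\psi_{L,q}(x)-l_p(x)|^2\leq CL^{d+1}.
\end{equation}

\smallskip
\textit{Step 3. The limiting slope.} The first bound in~\eqref{e.L2N} involves neither $q$ nor $N$, so it holds for every $p$. Now fix any $q$. For $k>L$, the second bound holds with $p=p_k:=D\sigma_{k!}^*(q)$. By Lemma~\ref{l.legendre}, the point $p_k$ minimizes $p\mapsto\sigma_{k!}(p)-p\cdot q$, and $D\bar\nu^*(q)$ minimizes $p\mapsto\bar\nu(p)-p\cdot q$. The uniform convexity of $\bar\nu$ gives
\[
\tfrac\lambda2|p_k-D\bar\nu^*(q)|^2\leq2\sup|\sigma_{k!}-\bar\nu|\longrightarrow0.
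\]
Letting $k\to\infty$ in~\eqref{e.L2N} and dividing by $L^{d+2}$ completes the proof.
\end{proof}

\end{document}
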